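\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}

\numberwithin{equation}{section}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{definition}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}

\begin{document}
\setlength{\baselineskip}{16pt}

\title[One-sided regularity of homeomorphisms]
{One-sided regularity of homeomorphisms between Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the homeomorphisms in Kadec's theorem cannot in general be made
uniformly continuous or differentiable, even in one direction of our choice.
No homeomorphism between Hilbert space and Tsirelson's space, in either direction,
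is uniformly continuous on any ball, and neither is any homeomorphism of $c_0$
onto a reflexive space.
As an application of the method, the best order of smoothness of a homeomorphism
$\ell_p\to\ell_q$ is exactly $p/q$ whenever $p/q$ is not an integer.
Nothing beyond continuity is assumed of the inverse maps.
\end{abstract}
\maketitle

\section{Introduction}

Kadec \cite{Kadec} proved that all separable infinite-dimensional Banach spaces are
homeomorphic, answering a question of Fr\'echet and Banach.
It has long been known that a homeomorphism and its inverse cannot always both be
uniformly continuous.
In this paper we settle the one-sided question: can one of the two maps be made
uniformly continuous, Lipschitz or differentiable, if the other is allowed to be
arbitrarily irregular?
The answer is no. We also show that Mazur's homeomorphism $\ell_p\to\ell_q$
is as smooth as possible, except perhaps when $p/q$ is an even integer.

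We first fix some terminology.
Banach spaces are real, separable and infinite-dimensional.
A {\it ball} is a closed ball of positive radius, and $B_X$ is the unit ball of $X$.
A continuous map $h$ on a ball is {\it proper} if a sequence $(x_i)$ in the ball
has a convergent subsequence whenever $(h(x_i))$ converges.
A homeomorphism of $X$ onto $Y$ is proper on every ball, and
{\it this is the only information about the inverse that we use}.
For $s=m+\theta$, with $m\ge 0$ an integer and $0<\theta\le 1$,
a map is {\it of class $\Lip^s$} on a ball if it is $m$ times Fr\'echet
differentiable there and its $m$-th derivative is $\theta$-H\"older.
Thus $\Lip^1$ means Lipschitz and $\Lip^2$ means $C^{1,1}$.

We write $T^*$ for Tsirelson's original space \cite{T}.

\subsection{Uniform continuity}
Call a continuous map between Banach spaces {\it rough} if it is uniformly continuous
on no ball and its points of G\^ateaux differentiability form a meagre set.
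Our main result reads as follows.

\begin{thm}\label{thm1}
Let $X$ be any Banach space.
Then either every homeomorphism $X\to\ell_2$ is rough,
or every homeomorphism $X\to T^*$ is rough.
In particular, all homeomorphisms $\ell_2\to T^*$ and all homeomorphisms
$T^*\to\ell_2$ are rough.
Moreover, every homeomorphism of $c_0$ onto a reflexive space is rough.
\end{thm}

The closest earlier results concern {\it uniform embeddings},
for which the map and its inverse are both uniformly continuous.
Enflo \cite{E} showed that $B_{c_0}$ has no uniform embedding into $\ell_2$.
Raynaud \cite{R} extended this to stable targets, and Kalton \cite{K} to reflexive ones.
Baudier, Lancien and Schlumprecht \cite{BLS} showed that $B_{\ell_2}$ has no uniform
embedding into $T^*$.
The proofs find pairs of distant points whose images are arbitrarily close.
This does not contradict continuity of the inverse, because the images
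need not accumulate anywhere.

In finite dimensions, Johnson asked a one-sided question about homeomorphisms from
the spheres of $\ell_\infty^n$ to those of $\ell_1^n$ or $\ell_2^n$.
Partial answers are due to Braga et al.\ \cite{BG}, and
Cheng, Cheng and Wang \cite{CCW} have recently determined the growth of the best
Lipschitz constants.
These results do not apply to a general homeomorphism of Banach spaces,
which need not respect finite-dimensional subspaces.
In infinite dimensions there is also much more room.
For example, Bates \cite{Ba} proved that every Banach space can be mapped onto
every other by a Lipschitz map of class $C^1$.
We know of no earlier obstruction to one-sided regularity in Kadec's theorem.

Our proof starts from the concentration inequalities of \cite{K, KR, BLS},
which are recalled in Section 2.
The new point is to force the concentration to take place near one fixed point
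of the target. For this we split vectors into small pieces transfinitely many times.

\subsection{H\"older exponents and smoothness}
The Mazur map $(x_l)\mapsto(|x_l|^{p/q}\,\mathrm{sgn}\,x_l)$ is a homeomorphism
$\ell_p\to\ell_q$ \cite{M}. The same method shows that it cannot be improved.

\begin{thm}\label{thm2}
Let $1\le p,q<\infty$ and $s>0$, and suppose that $p/q$ is not an integer.
There is a homeomorphism $\ell_p\to\ell_q$ of class $\Lip^s$ on some ball
if and only if $s\le p/q$.
\end{thm}

For instance, there is no Lipschitz homeomorphism $\ell_1\to\ell_2$ or
$\ell_2\to\ell_4$, and no $C^2$ homeomorphism $\ell_3\to\ell_2$.
For $p<q$ and a uniformly continuous inverse, the bound follows from the inequality of
Kalton and Randrianarivony \cite{KR}; see \cite{CHX} for a recent use of that
inequality on spheres.
We also prove that a Banach space with a Lipschitz homeomorphism onto a
superreflexive space is reflexive (Theorem \ref{thm4}).

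Two questions are left open.
If $p/q$ is an odd integer, the Mazur map is a polynomial.
If $p/q$ is an even integer, we do not know whether a $C^\infty$ homeomorphism
$\ell_p\to\ell_q$ exists (Remark \ref{integer}).
Nor do we know whether a Lipschitz proper map $B_X\to Y$ always gives rise to a
Lipschitz homeomorphism $X\to Y$.

\section{Preliminary}
This section collects known tools.
We include short proofs, since we need the statements in terms of ultrafilters.

\subsection{Iterated limits}
Fix a nonprincipal ultrafilter $\U$ on $\N=\{1,2,\dots\}$.
For $n=(n_1,\dots,n_k)\in\N^k$ put
$$\lim_n=\lim_{n_1\to\U}\cdots\lim_{n_k\to\U}.$$
This is the limit along an ultrafilter $\U^k$ on $\N^k$.
The words {\it almost all} always refer to the ultrafilter in use.
For example, $n_1<\dots<n_k$ for almost all $n$.

Every target space $Y$ below is reflexive or equal to $\ell_1=c_0^*$,
so it is a separable dual space.
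Ultrafilter limits of bounded $Y$-valued functions are taken in the weak$^*$ topology,
for which the norm is lower semicontinuous.
For bounded $g:\N^k\to Y$ put
$$g_j=\lim_{n_{j+1}\to\U}\cdots\lim_{n_k\to\U}g\quad(0\le j\le k),\qquad
d_jg=g_j-g_{j-1}\quad(1\le j\le k).$$
Then $g-\lim_ng=\sum_jd_jg$ and $\lim_{n_j\to\U}d_jg=0$.
If a bounded function $g'$ does not depend on $n_j$, then $d_jg'=0$, and hence
\begin{equation}\label{diff}
\lim_n\|d_jg\|\le 2\lim_n\|(g-g')_j\|\le 2\lim_n\|g-g'\|.
\end{equation}

The space $T^*$ is reflexive and has a $1$-unconditional basis such that
\begin{equation}\label{tsi}
\|w_1+\dots+w_k\|\le 2\max_j\|w_j\|
\end{equation}
for successive blocks $w_1,\dots,w_k$ supported in $[k,\infty)$; see \cite[\S 2]{BLS}.
For $1<q\le 2$, call $Y$ {\it $q$-smooth} if it has an equivalent norm with
$$\|y+d\|^q+\|y-d\|^q\le 2\|y\|^q+C^q\|d\|^q\qquad(y,d\in Y)$$
for some $C$. Such spaces are reflexive.
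The space $L_q$ is $q$-smooth, and every superreflexive space is $q$-smooth for some
$q>1$ \cite{Pi}.

\begin{lem}\label{hamming}
{\rm ({\bf Hamming concentration}, cf.\ \cite{KR, BLS})}
Suppose that $Y=T^*$ and $q=\infty$, or $Y=\ell_q$ with $1\le q<\infty$,
or $Y$ is $q$-smooth.
Then there is $C$ such that, for all $k$ and all bounded $g:\N^k\to Y$,
$$\lim_n\|g-\lim_ng\|\le C\,\big\|\big(\lim_n\|d_jg\|\big)_{j=1}^k\big\|_q .$$
\end{lem}

\proof
Write $\lambda$ for the left-hand side and $\lambda_j=\lim_n\|d_jg\|$.
In the first two cases, let $\epsilon>0$.
The set $G$ of those $n$ with $\|\sum_jd_jg(n)\|\ge\lambda-\epsilon$ and
$\|d_jg(n)\|\le\lambda_j+\epsilon$ for all $j$ belongs to $\U^k$.
Put $N_0=k$ and choose $n_1,N_1,n_2,N_2,\dots$ in turn.
Choose $n_j$ so that almost all continuations of $(n_1,\dots,n_j)$ lie in $G$, and so
that the part of $d_jg(n_1,\dots,n_j)$ on the coordinates $\le N_{j-1}$
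has norm $<\epsilon$.
Then choose $N_j>N_{j-1}$ so that its part on the coordinates $>N_j$ has norm $<\epsilon$.
The remaining parts $w_j$ are successive blocks with
$\|w_j\|\le\lambda_j+\epsilon$ and $\lambda\le\|\sum w_j\|+(2k+1)\epsilon$.
Now use (\ref{tsi}), or the formula for the $\ell_q$ norm, and let $\epsilon\to0$.

In the third case take $y=g_{j-1}-g_0$ and $d=d_jg$.
Since $\lim_{n_j\to\U}\|y-d\|\ge\|y\|$, we obtain
$\lim_n\|g_j-g_0\|^q\le\lim_n\|g_{j-1}-g_0\|^q+C^q\lambda_j^q$.
Sum over $j$. \qed

\begin{lem}\label{interlace}
{\rm ({\bf Interlacing concentration}, cf.\ \cite{K})}
Let $Y$ be reflexive, and let $g:\N^m\to Y$ and $g':\N^{m'}\to Y$ be bounded.
Arrange the variables of $\bk\in\N^m$ and $\bl\in\N^{m'}$ in one row,
keeping the order within each tuple, and let $\lim_{\bk,\bl}$ be the iterated
limit for this row. Then
$$\lim_{\bk}\|g(\bk)-\lim_{\bl}g'\|\le\lim_{\bk,\bl}\|g(\bk)-g'(\bl)\|.$$
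\end{lem}

\proof
Put $y=\lim_\bl g'$, and choose $\phi(\bk)\in B_{Y^*}$ norming $g(\bk)-y$. Then
$$\|g(\bk)-y\|\le\|g(\bk)-g'(\bl)\|+\langle\phi(\bk),g'(\bl)-y\rangle.$$
Each single limit acts on only one side of the pairing, and the pairing is separately
weakly continuous. So the last term has iterated limit
$\langle\lim_\bk\phi,\ \lim_\bl g'-y\rangle=0$. \qed

\subsection{Differentiability}

\begin{lem}\label{baire}
{\rm ({\bf Category lemma})}
If a continuous map $h:X\to Y$ is G\^ateaux differentiable at every point of a
non-meagre set, then it is Lipschitz on some ball.
\end{lem}

\proof
The sets
$$E_i=\{(x,v)\in X\times X\;|\;\|h(x+tv)-h(x)\|\le i|t|\ \mbox{ for } |t|\le 1/i\}$$
are closed, and their union contains $\{x\}\times X$ for each point $x$ of
differentiability.
By the Kuratowski--Ulam theorem the union is not meagre.
Hence some $E_i$ contains $B(x_0,\delta)\times B(v_0,\delta)$.
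Let $x,x'\in B(x_0,\delta/(2i))$ be distinct, and put $t=\|x'-x\|/\delta$ and
$w=(x'-x)/t$.
Then $x+t(v_0+w)=x'+tv_0$, so $\|h(x)-h(x')\|\le 2it$. \qed

\section{Proof -- Transfinite splitting}

\subsection{Transfinite splitting}
Theorem \ref{thm1} is a consequence of a statement about proper maps.

\begin{thm}\label{thm3}
{\rm (i)} No Banach space $X$ admits both a uniformly continuous proper map from a ball
of $X$ to $\ell_2$ and a uniformly continuous proper map from a ball of $X$ to $T^*$.

{\rm (ii)} There is no uniformly continuous proper map from a ball of $c_0$
to a reflexive space.
\end{thm}

Indeed, by Lemma \ref{baire}, a homeomorphism which is not rough is uniformly
continuous and proper on some ball.
For the second assertion of Theorem \ref{thm1}, take $X=\ell_2$ or $X=T^*$ and note
that the identity map is not rough.

A simple example shows the idea.
The map $h:\ell_1\to\ell_2\oplus\R$, $h(x)=(x,\|x\|_1)$, is a Lipschitz homeomorphism
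onto its image. If we split a unit mass into $n$ equal pieces, then
$h(\frac1n(e_1+\dots+e_n))\to(0,1)$, so $h$ is not proper.
Another map might avoid this by sending different values of $n$ in different directions.
We then split each piece again, using a separate parameter for each piece,
and continue through the countable ordinals.
The construction is related to the repeated averages of \cite{AMT} and the higher order
spreading models of \cite{AKT}.
It matters here that all parameters of one generation are chosen before
any parameter of the next.

Fix a normalized basic sequence $(e_n)$ in $X$, with basis constant $\kappa$.
For each countable ordinal $\alpha>0$ fix ordinals $\alpha[n]<\alpha$ $(n\in\N)$
such that, for every $\beta<\alpha$, we have $\alpha[n]\ge\beta$ for all large $n$.
Let $1\le\gamma\le\omega_1$, and suppose that a nonempty finite real sequence
$b(\alpha,n)=(b_l(\alpha,n))_l$ is given for all $0<\alpha<\gamma$ and $n\in\N$.
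Put $0[n]=0$ and $b(0,n)=(1)$.

A {\it list} is a tuple $A=(\alpha_1,\dots,\alpha_k)$ of ordinals less than $\gamma$.
Its {\it rank} is $\max_j\alpha_j$.
For $n\in\N^k$, form the list $A[n]$ by replacing each $\alpha_j$ with a group of copies of
$\alpha_j[n_j]$, one for each term of $b(\alpha_j,n_j)$.
Let $I_j(n)$ be the interval of indices occupied by the $j$-th group, and let $k'$ be the
length of $A[n]$.
Let $S_n:X^{k'}\to X^k$ be the map whose $j$-th component is the linear combination of
the entries indexed by $I_j(n)$ with coefficients $b(\alpha_j,n_j)$.
If $A$ has positive rank, then $A[n]$ has smaller rank.
So, for any map $f$ from $X^k$ to a compact Hausdorff space, we may define recursively
\begin{align}
\lim_Af&=\lim_nf(e_{n_1},\dots,e_{n_k}) &&\mbox{if $A$ has rank $0$},\notag\\
\lim_Af&=\lim_n\ \lim_{A[n]}f\circ S_n &&\mbox{if $A$ has positive rank}.\label{rec}
\end{align}
By induction, $\lim_A$ is the limit along an ultrafilter on $X^k$.
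Formula (\ref{rec}) is trivially valid in rank $0$ too, since there $A[n]=A$ and $S_n=id$.

\begin{lem}\label{marginal}
{\rm (1)} If $f$ depends only on the coordinates in a nonempty set
$J\subset\{1,\dots,k\}$, then $\lim_Af=\lim_{A|J}f$, where $A|J$ is the corresponding sublist.

{\rm (2)} Let $N\in\N$. For almost all $v\in X^k$, the vectors $v_1,\dots,v_k$ lie in
$\mathrm{span}\{e_n\,|\,n\ge N\}$ and have successive supports.
\end{lem}

\proof
Both claims are clear in rank $0$, and we use induction on the rank of $A$.
In (1), $f\circ S_n$ depends only on the groups $I_j(n)$ with $j\in J$.
These groups form the list $(A|J)[n|J]$, so (\ref{rec}) for $A$ and for $A|J$ gives the claim.
The property in (2) is preserved by $S_n$. \qed

\

A {\it weighted list} is a pair $F=(A,a)$ with $a\in\R^k$. Its {\it norm} is
$$\|F\|=\lim_A\Big\|\sum_ja_jv_j\Big\|\in[0,\infty].$$
Put $F[n]=(A[n],a[n])$, where $a[n]$ equals $a_j\,b(\alpha_j,n_j)$ on $I_j(n)$.

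\begin{definition}
{\rm
The family $b$ is a {\it splitting of length $\gamma$} if the weighted list
$((\alpha[n],\dots,\alpha[n]),\,b(\alpha,n))$ has norm $1$
for all $0<\alpha<\gamma$ and all $n$.
}
\end{definition}

From now on $b$ is a splitting.
Then $\lim_A\|v_j\|=1$ for every list $A$ and every $j$, so Lemma \ref{marginal} gives
\begin{equation}\label{norm}
\frac{\|a\|_\infty}{2\kappa}\le\|F\|\le\|a\|_1.
\end{equation}
For a bounded map $h:X\to Y$ put $h_a(v)=h(\sum_ja_jv_j)$, and define the {\it value} and
the {\it spread} of $h$ at $F$ by
$$h(F)=\lim_Ah_a,\qquad \sigma(F)=\lim_A\|h_a-h(F)\|.$$
By (\ref{rec}),
\begin{equation}\label{rec2}
\|F\|=\lim_n\|F[n]\|,\qquad h(F)=\lim_nh(F[n]).
\end{equation}
The next lemma expresses properness in these terms.

\begin{lem}\label{escape}
Let $h$ be proper on $2B_X$. For every $y\in Y$ and $c>0$ there is $r>0$ such that
$\|h(F)-y\|+\sigma(F)\ge r$ whenever $c<\|F\|<2$.
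\end{lem}

\proof
Otherwise $\lim_A\|h_a-y\|$ can be made arbitrarily small with $c<\|F\|<2$.
By Lemma \ref{marginal} (2) there are then vectors
$x_i\in\mathrm{span}\{e_n\,|\,n\ge i\}$ with $c<\|x_i\|<2$ and $h(x_i)\to y$.
A subsequence of $(x_i)$ converges.
Its limit lies in the closed span of $(e_n)$ and has all coordinates zero,
but has norm at least $c$. This is impossible. \qed

\subsection{Splittings of length $\omega_1$}
For a weighted list $F$ and a set $J$ of indices, let $F_J$ be obtained by replacing the
weights outside $J$ with $0$, and $F^J$ by replacing the weights inside $J$ with $0$.
A {\it modulus} is a continuous nondecreasing function
$\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$.

\begin{prop}\label{long}
Let $b$ be a splitting of length $\omega_1$, and let $Y$ and $q$ be as in
Lemma \ref{hamming}.
Suppose that a bounded map $h:X\to Y$ and a modulus $\omega$ satisfy the following.
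\begin{itemize}
\item[(H1)] For every $F=(A,a)$ of rank $0$ with $\|F\|<2$ and every interval $J=[i,j]$
of indices, the functions
$g(n)=h(\sum_la_le_{n_l})$ and $g'(n)=h(\sum_{l\notin J}a_le_{n_l})$ satisfy
$$\lim_n\|(g-g')_j\|\le\omega(\|F_J\|).$$
\item[(H2)] For every $0<\alpha<\omega_1$ and $t\ge0$,
$$\big\|\big(\omega(t\,|b_l(\alpha,n)|)\big)_l\big\|_q\to0\quad\mbox{as } n\to\infty.$$
\end{itemize}
Then $h$ is not proper on $2B_X$.
\end{prop}

Note that (H1) holds if $\|h(x)-h(x')\|\le\omega(\|x-x'\|)$ on $X$.

\proof
We proceed in three steps.

\smallskip\noindent
(1) If $\|F\|<2$ and $J$ is an interval, then
$$\|h(F)-h(F^J)\|\le\omega(\|F_J\|).$$
In rank $0$ this follows from (H1).
In positive rank, $J(n)=\bigcup_{j\in J}I_j(n)$ is an interval, and
$F^J[n]=F[n]^{J(n)}$ and $F_J[n]=F[n]_{J(n)}$.
For almost all $n$ we have $\|F[n]\|<2$, so the claim holds for $F[n]$ and $J(n)$
by induction on the rank.
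Pass to the limit using (\ref{rec2}).

\smallskip\noindent
(2) Put
$$E^0(F)=\|(\omega(|a_j|))_{\alpha_j=0}\|_q,\qquad
E^+(F)=\|(\omega(|a_j|))_{\alpha_j>0}\|_q.$$
By (H2), the groups coming from positive $\alpha_j$ contribute nothing to
$E^0(F[n])$ or $E^+(F[n])$ in the limit. Thus
\begin{equation}\label{energy}
\lim_nE^+(F[n])=0,\qquad \lim_nE^0(F[n])=E^0(F).
\end{equation}
We claim that, with $C$ as in Lemma \ref{hamming},
\begin{equation}\label{spread}
\sigma(F)\le 2C\,(E^0(F)+E^+(F))\qquad\mbox{if } \|F\|<2.
\end{equation}
In rank $0$, apply (H1) with $J=\{j\}$.
By (\ref{diff}) we get $\lim_n\|d_jg\|\le2\omega(|a_j|)$,
and Lemma \ref{hamming} gives (\ref{spread}).

In positive rank put $g(n)=h(F[n])$.
If $\alpha_j=0$, then $g$ does not depend on $n_j$, so $d_jg=0$.
If $\alpha_j>0$, put $g'(n)=h(F[n]^{I_j(n)})$.
By Lemma \ref{marginal} (1), $g'$ does not depend on $n_j$, and
$\|F[n]_{I_j(n)}\|=|a_j|$.
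Step (1) and (\ref{diff}) now give $\lim_n\|d_jg\|\le2\omega(|a_j|)$.
By (\ref{rec}) and the triangle inequality,
$$\sigma(F)\le\lim_n\|g(n)-h(F)\|+\lim_n\sigma(F[n]).$$
The first term is at most $2CE^+(F)$ by Lemma \ref{hamming}.
The second is at most $2CE^0(F)$ by induction and (\ref{energy}).
This proves (\ref{spread}).

\smallskip\noindent
(3) We finish with a stabilization argument of the kind introduced by Szlenk \cite{Sz}.
For $\alpha<\omega_1$, let $K_\alpha$ be the weak$^*$ closure of
$$\{h(F)\;|\;\tfrac12<\|F\|<2,\ \mbox{all ordinals in $F$ are }\ge\alpha\}.$$
This set is nonempty, as $F=((\alpha),1)$ shows.
The $K_\alpha$ form a decreasing family of closed subsets of a compact metrizable space.
Hence $K_\alpha=K_{\alpha+1}$ for some $\alpha<\omega_1$.

Suppose that $h$ is proper on $2B_X$, and let $r(y)$ be given by Lemma \ref{escape}
with $c=\frac12$.
Since $Y$ is separable, countably many of the balls $B(y,r(y)/2)$ cover $Y$.
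They are weak$^*$ closed.
By Baire's theorem there are $y\in Y$ and a weak$^*$ open set $O$ with
$$\emptyset\ne O\cap K_\alpha\subset B(y,r(y)/2).$$
Since $K_\alpha=K_{\alpha+1}$, there is $F$ with $h(F)\in O$, $\frac12<\|F\|<2$,
and all ordinals $\ge\alpha+1$.
For almost all $n$, all ordinals in $F[n]$ are $\ge\alpha$, and by (\ref{rec2})
also $\frac12<\|F[n]\|<2$ and $h(F[n])\in O$.
Therefore $\|h(F[n])-y\|\le r(y)/2$ for almost all $n$.
But $E^0(F)=0$, so $\lim_n\sigma(F[n])=0$ by (\ref{energy}) and (\ref{spread}).
This contradicts the choice of $r(y)$. \qed

\subsection{When the splitting stops}
It may be impossible to split into small pieces at some ordinal.
In that case there is an obstruction to maps into Hilbert space.

\begin{prop}\label{short}
Let $b$ be a splitting of length $\gamma$.
Suppose that there are $\beta<\gamma$ and $L$ such that
$$\|((\beta,\dots,\beta),a)\|\le L\|a\|_\infty$$
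for all finite sequences $a$.
Then no bounded uniformly continuous map $h:X\to\ell_2$ is proper on $2B_X$.
\end{prop}

For the proof, we first distribute the square of the spread among the entries of a list.

\begin{lem}\label{forms}
For every list $A$ of length $k$ there are nonnegative quadratic forms
$Q_{A,1},\dots,Q_{A,k}$ on the space of bounded maps $f:X^k\to\ell_2$ such that
\begin{itemize}
\item $\sum_jQ_{A,j}(f)=\lim_A\|f\|^2-\|\lim_Af\|^2=\lim_A\|f-\lim_Af\|^2$;
\item if $f$ depends only on the coordinates in a nonempty set $J$, then
$Q_{A,j}(f)=0$ for $j\notin J$, and $Q_{A,j}(f)=Q_{A|J,j}(f)$ for $j\in J$.
\end{itemize}
\end{lem}

\proof
In rank $0$ put $g(n)=f(e_{n_1},\dots,e_{n_k})$ and $Q_{A,j}(f)=\lim_n\|d_jg\|^2$.
In positive rank put $g(n)=\lim_{A[n]}f\circ S_n$ and
\begin{equation}\label{Q}
Q_{A,j}(f)=\lim_n\Big(\|d_jg\|^2+\sum_{i\in I_j(n)}Q_{A[n],i}(f\circ S_n)\Big).
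\end{equation}
Since $d_jg$ is weakly null in $n_j$, we have
$\lim_n\|g_j\|^2=\lim_n\|g_{j-1}\|^2+\lim_n\|d_jg\|^2$. Hence
$$\sum_j\lim_n\|d_jg\|^2=\lim_n\|g\|^2-\|\lim_Af\|^2.$$
This is the first property in rank $0$.
In positive rank, induction gives
$$\sum_iQ_{A[n],i}(f\circ S_n)=\lim_{A[n]}\|f\circ S_n\|^2-\|g(n)\|^2.$$
So the limits in (\ref{Q}) are finite, and adding the two identities gives the first property.

The second property is clear in rank $0$.
Note that (\ref{Q}), with $g(n)=\lim_{A[n]}f\circ S_n$, also holds trivially in rank $0$,
where this $g$ is constant. So we may apply (\ref{Q}) to both $A$ and $A|J$.
By Lemma \ref{marginal} (1), the two functions $g$ agree and depend only on $n|J$.
By induction, the sum over $I_j(n)$ vanishes for $j\notin J$, and is the same for both
lists if $j\in J$. \qed

\

Let $h$, $\beta$ and $L$ be as in Proposition \ref{short}.
Let $\omega$ be a modulus of continuity of $h$, and put $M=\sup\|h\|$.
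For $a\in\R^k$ and $A=(\beta,\dots,\beta)$ set
$$F_a=(A,a/L),\qquad z(a)=h(F_a),\qquad
u(a)=\big(Q_{A,j}(h_{a/L})^{1/2}\big)_{j=1}^k.$$
Then
\begin{equation}\label{usigma}
\sigma(F_a)=\|u(a)\|_2\le M.
\end{equation}
For $a,a'\in\R^k$ we have $\lim_A\|h_{a/L}-h_{a'/L}\|\le\omega(\|a-a'\|_\infty)$.
Since each $Q_{A,j}^{1/2}$ is a seminorm, the first property in Lemma \ref{forms} gives
\begin{equation}\label{zu}
\|z(a)-z(a')\|\le\omega(\|a-a'\|_\infty),\qquad
\|u(a)-u(a')\|_2\le\omega(\|a-a'\|_\infty).
\end{equation}
By Lemmas \ref{marginal} and \ref{forms}, inserting zeros into $a$ leaves $z(a)$ unchanged
and inserts zeros into $u(a)$ at the same places.
We may therefore regard $a$ and $u(a)$ as finitely supported functions on the ordered set $\Q$.

We apply this to staircase vectors.
Staircases in $c_0$ go back to \cite{R, K}; ours have their steps interleaved.
For $\bk=(k_1,\dots,k_m)\in\N^m$ take finite sets
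$\emptyset=P_0\subset P_1\subset\dots\subset P_m\subset\Q$ such that each of the
$|P_{i-1}|+1$ gaps of $P_{i-1}$ contains exactly $k_i$ points of $P_i$. Put
$$a(\bk)=\frac1m\sum_{i=1}^m1_{P_i}.$$
The chain $(P_i)$ is determined by $\bk$ up to order isomorphism, and we call any choice
of it a {\it realization}. Note that $\|a(\bk)\|_\infty=1$.

For $\bk\in\N^m$ and $\bl\in\N^{m'}$ with $m\le m'$, arrange the variables $k_i$ and $l_j$
in one row in increasing order of the numbers $i/m$ and $j/m'$, with $k_i$ first in case
of a tie. We call this the {\it standard row}.
If sets $P_1,\dots,P_m$ and $P'_1,\dots,P'_{m'}$ increase along the standard row, then
\begin{equation}\label{close}
\Big\|\frac1m\sum_i1_{P_i}-\frac1{m'}\sum_j1_{P'_j}\Big\|_\infty\le\frac1m.
\end{equation}
Indeed, the sets which miss a given point form an initial segment of the row.
If this segment consists of $i$ sets of the first kind and $j$ of the second,
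then $-1/m\le i/m-j/m'\le 1/m'$.

\begin{lem}\label{stairs}
Let $0<\delta<1$. For almost all $(\bk,\bl)$, arranged in the standard row, there are
realizations $(P_i)$ of $\bk$ and $(P'_j)$ of $\bl$ which increase along the row,
and a partition $P_m\cup P'_{m'}=D\sqcup D'$, such that
$$\|u(a(\bk))1_{D'}\|_2^2\le\delta M^2,\qquad \|u(a(\bl))1_{D}\|_2^2\le\delta M^2.$$
\end{lem}

\proof
The size of $P_i$ depends only on $k_1,\dots,k_i$, and similarly for $P'_j$.
So, for almost all $(\bk,\bl)$, each variable is at least $1/\delta$ times the size of the
set belonging to the preceding variable in the row.
Fix such $(\bk,\bl)$. This fixes the sequences $u(a(\bk))$ and $u(a(\bl))$,
whatever realizations we choose.

We construct the sets along the row.
Suppose that the next variable is $k_i$, and let $R$ be the last set constructed,
with $R=\emptyset$ at the start.
Then $R\supset P_{i-1}$ and $|R|\le\delta k_i$.
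Consider a gap of $P_{i-1}$, containing $r$ points of $R$.
It is to contain $k_i$ points of $P_i$, to which $k_i$ known entries of $u(a(\bk))$ are
attached in order.
Select the positions of the $r$ smallest of these entries.
Add $k_i-r$ new rational points to the gap so that the $r$ old points occupy exactly the
selected positions.
The old points then carry at most the fraction $r/k_i\le\delta$ of the sum of the squares
of the $k_i$ entries.
Doing this in every gap gives $P_i\supset R$, and we put the new points into $D$.
If the next variable is $l_j$, we proceed in the same way with $u(a(\bl))$,
and put the new points into $D'$.

Every point of $(P_i\setminus P_{i-1})\cap D'$ was an old point when $P_i$ was constructed.
Summing over $i$ and over the gaps, we obtain
$\|u(a(\bk))1_{D'}\|_2^2\le\delta\|u(a(\bk))\|_2^2\le\delta M^2$.
The other inequality is symmetric. \qed

\

\noindent
{\it Proof of Proposition \ref{short}}:
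Put $\epsilon_m=\omega(1/m)$ and $y_m=\lim_{\bk\in\N^m}z(a(\bk))$.
By Lemma \ref{stairs}, (\ref{close}) and (\ref{zu}), we have
$\|z(a(\bk))-z(a(\bl))\|\le\epsilon_m$ for almost all $(\bk,\bl)$.
Lemma \ref{interlace} gives
$$\lim_{\bk\in\N^m}\|z(a(\bk))-y_{m'}\|\le\epsilon_m\qquad(m'\ge m).$$
In particular $\|y_m-y_{m'}\|\le\epsilon_m$. So $y_m$ converges in norm to some $y$, and
\begin{equation}\label{centre}
\lim_{\bk\in\N^m}\|z(a(\bk))-y\|\le\epsilon_m.
\end{equation}
Next take $m'=m$ in Lemma \ref{stairs}, and write $u=u(a(\bk))$ and $u'=u(a(\bl))$. Then
$$\|u\|_2\le\|u1_{D'}\|_2+\|u'1_D\|_2+\|u-u'\|_2\le2M\sqrt\delta+\epsilon_m.$$
Since $\delta$ is arbitrary, (\ref{usigma}) gives
$\lim_{\bk\in\N^m}\sigma(F_{a(\bk)})\le\epsilon_m$.
Also $1/(2\kappa L)\le\|F_{a(\bk)}\|\le1$, by (\ref{norm}) and the hypothesis.
As $\epsilon_m\to0$, these facts and (\ref{centre}) show that the conclusion of
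Lemma \ref{escape} fails at $y$. So $h$ is not proper on $2B_X$. \qed

\subsection{Proof of Theorem \ref{thm3}}
A uniformly continuous map on a ball is bounded.
After a translation, a dilation and composition with the radial retraction onto $2B_X$,
we may assume that each map in question is bounded and uniformly continuous on all of $X$,
and proper on $2B_X$.

(i) Choose any normalized basic sequence in $X$.
We try to construct, by recursion on $\alpha$, a splitting with
$\|b(\alpha,n)\|_\infty\le1/n$ for $\alpha>0$.
Suppose that it has been constructed with length $\alpha$, where $1\le\alpha<\omega_1$.
If the hypothesis of Proposition \ref{short} holds for some $\beta<\alpha$,
then the map to $\ell_2$ cannot exist, and we are done.
Otherwise, for each $n$ there is a finite sequence $a$ with $\|a\|_\infty=1$ such that
$$t:=\|((\alpha[n],\dots,\alpha[n]),a)\|\ge n.$$
The number $t$ is finite by (\ref{norm}), and we put $b(\alpha,n)=a/t$.

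If the recursion never stops, we obtain a splitting of length $\omega_1$.
Let $h$ be the map to $T^*$ and $\omega$ a modulus of continuity of $h$.
Then (H1) holds, and (H2) holds with $q=\infty$ because $\omega(t/n)\to0$ for each $t$.
By Proposition \ref{long}, $h$ is not proper, which is a contradiction.

(ii) Here no splitting is needed.
Let $h:c_0\to Y$ be the map, with modulus of continuity $\omega$.
For $\bk\in\N^m$ put $x(\bk)=\frac1m\sum_i1_{[1,k_i]}\in B_{c_0}$.
For almost all $(\bk,\bl)$ the intervals $[1,k_i]$ and $[1,l_j]$ increase along the
standard row, so (\ref{close}) applies.
Exactly as in the proof of (\ref{centre}), Lemma \ref{interlace} yields $y\in Y$ with
$$\lim_{\bk\in\N^m}\|h(x(\bk))-y\|\le\omega(1/m)\qquad(m\in\N).$$
Hence there are vectors $x_m\in B_{c_0}$, equal to $1$ on $[1,m]$, with $h(x_m)\to y$.
No subsequence of $(x_m)$ converges in $c_0$, so $h$ is not proper. \qed

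\begin{rem}{\rm
({\bf Other spaces and manifolds})
A uniform embedding of a ball is proper.
So in Theorem \ref{thm3} (i) we may replace $\ell_2$ by any space whose unit ball embeds
uniformly into $\ell_2$, such as $\ell_q$ or $L_q$ with $1\le q<\infty$ \cite{M}.
In the same way, (ii) holds for the targets $\ell_1$ and $L_1$, and by restriction
it holds for any source containing $c_0$.
A homeomorphism between open subsets of Banach spaces is proper on small balls.
The obstructions therefore apply also to homeomorphisms between Banach manifolds,
read in charts.
}
\end{rem}

\section{H\"older exponents and smoothness}

\subsection{Optimality of the Mazur map}
We use a theorem of Pe{\l}czy\'nski \cite{P1}:
if $\nu q<p$ and $\Phi:(\ell_p)^\nu\to\ell_q$ is bounded and $\nu$-linear, then
$\|\Phi(v_i,\dots,v_i)\|\to0$ for every weakly null sequence $(v_i)$.

\

\noindent
{\it Proof of Theorem \ref{thm2}}:
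Write $p/q=m+\theta$, with $m\ge0$ an integer and $0<\theta<1$.

The regularity of the Mazur map is standard.
The function $\varphi(t)=|t|^{p/q}\,\mathrm{sgn}\,t$ satisfies
$|\varphi^{(\nu)}(t)|\le c|t|^{p/q-\nu}$ for $\nu\le m$, and $\varphi^{(m)}$ is
$\theta$-H\"older.
By Taylor's formula and H\"older's inequality, the $\nu$-th derivative of the Mazur map
at $x$ is
$(v^1,\dots,v^\nu)\mapsto(\varphi^{(\nu)}(x_l)v^1_l\cdots v^\nu_l)_l$,
and the $m$-th derivative is $\theta$-H\"older.
So the map is of class $\Lip^s$ on every ball for all $s\le p/q$.

Conversely, suppose that a map $h$ into $\ell_q$ is proper and of class $\Lip^s$ on a ball
of $\ell_p$, where $s>p/q$.
Decreasing $s$, we may assume that $s\le m+1$.
We may also assume that the ball is $3B_{\ell_p}$, and we set $h=0$ outside it.
The derivatives of order $\le m$ are bounded on $2B_{\ell_p}$, and there is $M$ such that
\begin{equation}\label{taylor}
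\Big\|h(x+v)-h(x)-\sum_{\nu=1}^m\frac1{\nu!}D^\nu h(x)(v,\dots,v)\Big\|\le M\|v\|^s
\end{equation}
whenever $x,x+v\in2B_{\ell_p}$.

Let $(e_n)$ be the unit vector basis, and for $\alpha>0$ let $b(\alpha,n)$ consist of
$n$ copies of $n^{-1/p}$.
Then $\|a[n]\|_p=\|a\|_p$, so induction on the rank gives $\|(A,a)\|=\|a\|_p$.
Hence $b$ is a splitting of length $\omega_1$.
Put $\omega(t)=Mt^s$.
The quantity in (H2) equals $Mt^sn^{1/q-s/p}$, which tends to $0$.

To check (H1), let $\|a\|_p<2$, $J=[i,j]$ and $n_1<\dots<n_k$. Put
$$x=\sum_{l<i}a_le_{n_l},\qquad v=\sum_{l\in J}a_le_{n_l},\qquad
w=\sum_{l>j}a_le_{n_l}.$$
Let $\Phi_\nu$ be the pointwise weak$^*$ limit of $\frac1{\nu!}D^\nu h(x+w)$ in the
variables $n_{j+1},\dots,n_k$.
It is a bounded $\nu$-linear map which depends only on $n_1,\dots,n_{i-1}$.
Applying (\ref{taylor}) at $x+w$ and taking the same limits, we get
$$\|(g-g')_j\|\le M\|v\|^s+\sum_{\nu=1}^m\|\Phi_\nu(v,\dots,v)\|.$$
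If $m=0$ the sum is empty.
If $m\ge1$, then $p>1$, so $v$ tends weakly to $0$ as $n_i\to\infty$, however
$n_{i+1}<\dots<n_j$ are chosen beyond $n_i$.
Since $\nu q\le mq<p$, the sum tends to $0$ by Pe{\l}czy\'nski's theorem.
Finally $\|v\|=\|F_J\|$, so (H1) holds.
By Proposition \ref{long}, $h$ is not proper on $2B_{\ell_p}$, which is a contradiction. \qed

\subsection{Reflexivity}

\begin{thm}\label{thm4}
Let $Y$ be $q$-smooth and $1/q<s\le1$.
If there is an $s$-H\"older proper map from a ball of $X$ to $Y$, then $X$ is reflexive.
In particular, $X$ is reflexive if it has a Lipschitz or G\^ateaux differentiable
homeomorphism onto a superreflexive space.
\end{thm}

\proof
Suppose that $X$ is not reflexive.
By results of Singer \cite{Si} and Pe{\l}czy\'nski \cite{P2}, there are a normalized basic
sequence $(e_n)$, a functional $x^*\in B_{X^*}$ and $\eta>0$ such that
$x^*(e_n)\ge\eta$ for all $n$.

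We construct recursively a splitting with $\lim_{(\alpha)}x^*\ge\eta$ for all $\alpha$.
This inequality holds for $\alpha=0$.
Given $\alpha>0$ and $n$, let $t$ be the norm of the weighted list consisting of $n$ copies
of $\alpha[n]$, each with weight $1/n$.
Then $t\le1$ by (\ref{norm}), and applying $x^*$ gives $t\ge\eta$.
Let $b(\alpha,n)$ consist of $n$ copies of $1/(tn)$.
Since $1/t\ge1$, formula (\ref{rec}) gives $\lim_{(\alpha)}x^*\ge\eta$.

Normalize the given map as in the proof of Theorem \ref{thm3}.
It is then bounded and has modulus of continuity $\omega(\tau)=M\tau^s$ on $X$,
so (H1) holds.
The quantity in (H2) is $O(n^{1/q-s})$, which tends to $0$.
So the map is not proper by Proposition \ref{long}, a contradiction.
The last assertion follows from \cite{Pi} and Lemma \ref{baire}. \qed

\

Thus a homeomorphism of a non-reflexive space onto $\ell_2$ is at best
$\frac12$-H\"older on any ball.
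The Mazur map $\ell_1\to\ell_2$ shows that this exponent is attained.

\begin{rem}{\rm
({\bf Function spaces})
Let $1\le p<q\le2$. Then $L_p$ contains $\ell_p$, and $L_q$ is $q$-smooth.
The case $m=0$ of the proof of Theorem \ref{thm2} uses nothing about the target except
Lemma \ref{hamming}.
Hence no homeomorphism $L_p\to L_q$ is $s$-H\"older on a ball for $s>p/q$,
and the Mazur map is again optimal.
}
\end{rem}

\begin{rem}\label{integer}{\rm
({\bf Integer ratios})
If $r=p/q$ is an integer, then $x\mapsto((x_l^r)_l,(2^{-l}x_l)_l)$ is a polynomial closed
embedding of $\ell_p$ into $\ell_q\oplus\ell_q$.
So properness gives no bound on smoothness in this case.
For even $r$, an obstruction to smooth homeomorphisms, if there is one,
has to use surjectivity.
}
\end{rem}

\end{document}
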